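\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\p{\partial}

\title[Semigroups and winding numbers]{Semigroups, winding numbers and deformations of cuspidal singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borodzik and Livingston used Heegaard Floer homology to show that the semigroups of cuspidal singular points of plane curves are semicontinuous under $\delta$--constant deformations. We give a short elementary proof, which combines a count of linear equations with the argument principle. The general fiber may have any number of singular points, and the deformation need not be $\delta$--constant.
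\end{abstract}
\maketitle

\section{Cuspidal singular points and their deformations}\label{sec:first}

\subsection{Introduction}
Let $z$ be a cuspidal (one--branch) singular point of a curve $C\subset\C^2$, and let $\gamma(t)$ parametrize $C$ near $z=\gamma(0)$. The \emph{order} $v_z(f)$ of a polynomial $f$ is the order of vanishing of $f(\gamma(t))$ at $t=0$. The finite orders make up the \emph{semigroup} $S$ of the singular point.

The order can be read in two ways. Algebraically, the inequality $v_z(f)\ge m$ is a system of $\#S\cap[0,m)$ linear equations on $f$. Topologically, $v_z(f)$ is the winding number of $f$ along the link of $z$, and this number survives a small perturbation of $f$ and of the curve. The second reading gives the only technical statement we need. It is a form of the classical conservation of intersection numbers, and we include its proof.

\begin{proposition*}[Proposition~\ref{prop:zeros}]
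Let $C_s$ be a deformation of a cuspidal singular point $z_0$. Suppose that $s_k\to0$, $f_k\to f$ and $v_{z_0}(f)<\infty$. Then, for large $k$, the orders of $f_k$ at the cuspidal singular points of $C_{s_k}$ near $z_0$ add up to at most $v_{z_0}(f)$.
\end{proposition*}

Playing the two readings against each other gives our main result.

\begin{theorem*}[Semicontinuity of semigroups, Theorem~\ref{thm:main}]
Consider any deformation of a cuspidal singular point with semigroup $S_0$. Suppose that the singular points of the general fiber include cuspidal points $z_1,\ldots,z_n$, with semigroups $S_1,\ldots,S_n$. If $m_1,\ldots,m_n\ge0$ and $m=m_1+\ldots+m_n$, then
\[\# S_0\cap [0,m)\le \sum_{j=1}^n\# S_j\cap [0,m_j).\]
\end{theorem*}

For $\delta$--constant deformations this is the main theorem of Borodzik and Livingston \cite[Theorem 2.16]{BL}, who expected the $\delta$--constant hypothesis to be unnecessary. Their proof converts the deformation into an immersed concordance, builds from it a negative definite cobordism between large surgeries on knots, and computes the $d$--invariants of these surgeries. Floer homology was later used by Bodn\'ar, Celoria and Golla \cite[Theorem 1.2]{BCG} for general deformations with $n=1$, and by Borodzik and Gorsky \cite{BG} for $\delta$--constant deformations of a point with several branches.

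The case $n=1$ is originally due to Gorsky and N\'emethi \cite[Proposition 4.5.1]{GN}, and their algebraic proof is the closest predecessor of ours. They use the topological invariance of the Hilbert function to obtain a family of subspaces of constant codimension in a jet space. They then pass to a limiting subspace and apply the semicontinuity of intersection multiplicity. The idea of taking a limit and comparing intersection numbers is theirs. The count of linear equations at several cusps is taken from Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite[Section 3.2]{FLMN}, who combine it with B\'ezout's theorem to study projective curves.

What we add is to carry out this count in one fixed space of polynomials, spanned by a polynomial of each order in $S_0\cap[0,m)$. It is then enough to take the limit of a single unit vector. No jet spaces, limits of subspaces or equisingularity of the fibers are needed, and the number of singular points plays no role in the argument. The complex structure is used through the argument principle. In particular, we do not reprove the separate results of \cite{BL} on smooth concordances and unknotting sequences, and we make no use of them.

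Section~\ref{sec:first} fixes the definitions and records the two readings of the order. Section~\ref{sec:semi} proves the proposition and the theorem. Section~\ref{sec:examples} gives examples with two singular points.

\subsection{Semigroups and linear equations}
A \emph{good parametrization} of a cuspidal singular point $z\in C$ is a holomorphic map $\gamma$ that takes a small disk about $0\in\C$ homeomorphically onto a neighborhood of $z$ in $C$, with $\gamma(0)=z$; see \cite[Section 2.3]{Wa}. Put
\[v_z(f)=\operatorname{ord}_{t=0}f(\gamma(t))\in\Z_{\ge0}\cup\{\infty\}.\]

\begin{definition}
The \emph{semigroup} $S$ of $z$ is the set of finite values of $v_z$ on $\C[x,y]$.
\end{definition}

Allowing power series centered at $z$ gives the same set, because deleting the terms of degree greater than $a$ from a series of order $a$ does not change its order.

\begin{lemma}[compare {\cite[Section 3.2]{FLMN}}]\label{lem:linear}
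The condition $v_z(f)\ge m$ is equivalent to a system of $\#S\cap[0,m)$ homogeneous linear equations on $f$.
\end{lemma}
\begin{proof}
For each $a\in S\cap[0,m)$, require that the coefficient of $t^a$ in $f(\gamma(t))$ vanish. These equations hold if $v_z(f)\ge m$. If $v_z(f)<m$, then the equation with $a=v_z(f)$ fails.
\end{proof}

\subsection{Normalization and winding numbers}
Every algebraic curve $C\subset\C^2$ has a \emph{normalization} \cite[Section I.1.9]{GLS}. This is a proper holomorphic surjection $\phi\colon\Sigma\to C$ from a possibly disconnected Riemann surface, with finite fibers, which is biholomorphic over the smooth part of $C$. A cuspidal point has exactly one preimage, and near that preimage $\phi$ is a good parametrization.

Let $B'$ be a closed ball such that $C$ is smooth along $\p B'$ and transverse to it, and orient $L=C\cap\p B'$ as the boundary of $C\cap B'$. For a polynomial $f$ with no zeros on $L$, its winding number along $L$ is
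\[w(f,L)=\frac1{2\pi i}\int_L\frac{df}{f}.\]

\begin{lemma}\label{lem:winding}
The number $w(f,L)$ counts, with multiplicities, the zeros of $f\circ\phi$ on $\phi^{-1}(B')$. A cuspidal point $z\in C\cap B'$ contributes $v_z(f)$ to this count.
\end{lemma}
\begin{proof}
The set $\phi^{-1}(B')$ is a compact Riemann surface with boundary $L$. By the maximum principle it has no closed component, so $f\circ\phi$ does not vanish identically on any component. The first claim is now the argument principle, and the second is the definition of $v_z$.
\end{proof}

\subsection{Deformations}
Let $F_0$ be a polynomial such that $C_0=F_0^{-1}(0)$ has a cuspidal singular point $z_0$, and $dF_0\ne0$ at all other points of $C_0$ close to $z_0$. Fix a closed ball $B$ centered at $z_0$ such that $dF_0\neq0$ on $(C_0\cap B)\setminus\{z_0\}$.

\begin{definition}\label{def:deform}
A \emph{deformation} of $z_0$ is a family of curves $C_s=F_s^{-1}(0)$, where $s$ runs over a disk about $0\in\C$, each $F_s$ is a nonzero polynomial, and $F_s(x,y)$ is continuous in $(s,x,y)$. Only the singular points of $C_s$ that lie in $B$ are considered.
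\end{definition}

This includes the analytic families of \cite[Section 1.5]{BL}. By Cauchy's estimates, $F_s\to F_0$ in $C^1$ on compact sets as $s\to0$. Of the phrase ``the general fiber has a given property'' we use only that $C_s$ has the property for arbitrarily small $s$.

A deformation is \emph{$\delta$--constant} if, for small $s$, the $\delta$--invariants of the singular points of $C_s$ add up to that of $z_0$. For a cuspidal point, $\delta$ is the cardinality of the finite set $\Z_{\ge0}\setminus S$; see \cite[Chapter 4]{Wa}. We shall not impose this condition.

\section{Winding numbers and semicontinuity}\label{sec:semi}

Throughout this section $C_s$ is a deformation of a cuspidal singular point $z_0$ with semigroup $S_0$, and $v_0$ denotes the order on $C_0$ at $z_0$.

\subsection{Zeros on nearby fibers}

\begin{proposition}\label{prop:zeros}
Let $s_k\to0$, and let polynomials $f_k$ converge uniformly on $B$ to a polynomial $f$ with $v_0(f)<\infty$. Then, for all large $k$ and any distinct cuspidal singular points $z_1,\ldots,z_n$ of $C_{s_k}$ in $B$,
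\[\sum_{j=1}^n v_{z_j}(f_k)\le v_0(f).\]
\end{proposition}
\begin{proof}
Since $v_0(f)<\infty$, there is a closed ball $B'\subset B$ centered at $z_0$ such that $f$ has no zeros on $(C_0\cap B')\setminus\{z_0\}$. By Sard's theorem we may take $\p B'$ transverse to $C_0$. Put $L=C_0\cap\p B'$. Lemma~\ref{lem:winding} gives $w(f,L)=v_0(f)$.

The function $|F_0|+|dF_0|$ is positive on the compact set $B\setminus\operatorname{int}B'$, so the same is true of $|F_{s_k}|+|dF_{s_k}|$ for large $k$. Hence the points $z_j$ lie in the interior of $B'$.

Zero is a regular value of $F_0|_{\p B'}$, and $F_{s_k}\to F_0$ in $C^1$. By the implicit function theorem, $L_k=C_{s_k}\cap\p B'$ is a transverse intersection for large $k$, and there are orientation preserving diffeomorphisms $\iota_k\colon L\to L_k$ converging uniformly to the inclusion of $L$. Thus $f_k\circ\iota_k$ converges uniformly to the nowhere zero function $f|_L$. For large $k$ it therefore has no zeros and has the same winding number as $f|_L$. Applying Lemma~\ref{lem:winding} to $C_{s_k}$, we get
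\[\sum_{j=1}^n v_{z_j}(f_k)\le w(f_k,L_k)=w(f,L)=v_0(f).\qedhere\]
\end{proof}

\subsection{The count of equations}

\begin{theorem}[Semicontinuity of semigroups]\label{thm:main}
For every $m\ge0$ the following holds for all sufficiently small $s$. If $z_1,\ldots,z_n$ are distinct cuspidal singular points of $C_s$ in $B$, with semigroups $S_1,\ldots,S_n$, and if $m_1,\ldots,m_n\ge0$ have sum $m$, then
\begin{equation}\label{eq:main}
\# S_0\cap [0,m)\le \sum_{j=1}^n\# S_j\cap [0,m_j).
\end{equation}
In particular, if the general fiber has cuspidal singular points with semigroups $S_1,\ldots,S_n$, then \eqref{eq:main} holds for every $m$ and every such decomposition of $m$.
\end{theorem}
\begin{proof}
For each $a\in S_0\cap[0,m)$ choose a polynomial $g_a$ with $v_0(g_a)=a$, and let $V$ be the span of the $g_a$. The order of a nontrivial combination $\sum c_ag_a$ is the least $a$ with $c_a\ne0$. Hence
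\[\dim V=\#S_0\cap[0,m),\qquad\text{and}\qquad v_0(f)<m\ \text{ for all nonzero }f\in V.\]

Suppose that there is a sequence $s_k\to0$ such that, for each $k$, \eqref{eq:main} fails for some points $z_j\in C_{s_k}$ and some numbers $m_j$. By Lemma~\ref{lem:linear}, the conditions $v_{z_j}(f)\ge m_j$, for $j=1,\ldots,n$, then amount to fewer than $\dim V$ homogeneous linear equations. So they have a solution $f_k$ on the unit sphere of $V$, taken in any fixed norm. After passing to a subsequence, $f_k$ converges to a nonzero $f\in V$. For large $k$, Proposition~\ref{prop:zeros} gives
\[m=\sum_{j=1}^n m_j\le\sum_{j=1}^n v_{z_j}(f_k)\le v_0(f)<m,\]
a contradiction.
\end{proof}

This completes the proof of \cite[Theorem 2.16]{BL}, with the $\delta$--constant hypothesis removed.

\subsection{Dependence on $m$}
In the first statement of Theorem~\ref{thm:main}, the bound on $s$ may seem to depend on $m$. This is irrelevant for the general fiber, but it is easy to see that one bound serves for all integers $m_j$ at once. Put $\delta_0=\#(\Z_{\ge0}\setminus S_0)$.

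\begin{proposition}
If \eqref{eq:main} holds for all integers $m_j\ge0$ with $m\le2\delta_0+2$, then it holds for all integers $m_j\ge0$.
\end{proposition}
\begin{proof}
Let $G_j(a)$ be the number of integers in $[0,a)$ that are not in $S_j$. Then \eqref{eq:main} reads $\sum_{j\ge1} G_j(m_j)\le G_0(m)$. Take a counterexample with the least $m$; clearly $m>0$.

If $m_j>0$, then lowering $m_j$ by one restores the inequality and does not increase its right side. So the left side drops by one. This shows that $m_j-1\notin S_j$ and that $\sum_{i\ge1}G_i(m_i)\le\delta_0+1$. As $S_j$ is closed under addition, for each integer $a\in[0,m_j)$ at least one of $a$ and $m_j-1-a$ is missing from $S_j$. Hence $m_j\le2G_j(m_j)$. Summing over $j$ gives $m\le2\delta_0+2$, contrary to the hypothesis.
\end{proof}

\section{Examples and application}\label{sec:examples}

\subsection{A case of equality}
The inequality can be sharp for a deformation with two singular points that is not $\delta$--constant.

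\begin{example}
Let $F_s=y^3-x^2(x-s)^2$. The central singular point has $S_0=\langle3,4\rangle$ and $\delta=3$. For $s\ne0$ the only singular points are $(0,0)$ and $(s,0)$, each with semigroup $\langle2,3\rangle$ and $\delta=1$. For $m_1=m_2=2$, both sides of \eqref{eq:main} equal $2$.
\end{example}

\subsection{Obstructions with two singular points}
The following two splittings were excluded in \cite[Section 3.2]{BL} for $\delta$--constant deformations. Theorem~\ref{thm:main} excludes them for all deformations. In both, $r$ is a positive integer.

\begin{example}
The singular point parametrized by $(t^6,t^8+t^{2r+7})$ cannot split into cuspidal points of multiplicities $4$ and $5$. With $m_1=4$ and $m_2=5$ the right side of \eqref{eq:main} is $2$, while $S_0\cap[0,9)=\{0,6,8\}$.

Here the whole proof can be seen directly. The space $V$ is spanned by $1,x,y$, and $f_k=0$ is the line through the two points. This line meets $C_{s_k}$ at least $9$ times near $z_0$, whereas no line meets $C_0$ at $z_0$ with multiplicity greater than $8$.
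\end{example}

\begin{example}
The singular point parametrized by $(t^{10},t^{12}+t^{2r+13})$ cannot split into points with semigroups $\langle5,6\rangle$ and $\langle5,61\rangle$. With $m_1=1$ and $m_2=60$ the right side of \eqref{eq:main} is $1+12=13$. On the other hand, $S_0$ contains $\langle10,12\rangle$, which has $21$ elements in $[0,61)$.
\end{example}

\end{document}
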